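\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{subs}[thm]{}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\VV}{\mathbb V}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Uv}{\boldsymbol U_{\!v}}
\newcommand{\HC}{\mathcal H^c}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
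\newcommand{\sK}{\mathsf K}

\title[Gelfand--Tsetlin bases of type Q]{Gelfand--Tsetlin bases for the quantum queer supergroup via Hecke--Clifford superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Gelfand--Tsetlin bases for all irreducible polynomial supermodules of the quantum queer supergroup $\Uv(\fq_n)$, with closed formulas for the action of the generators. Du, Gu, Li and Wan showed that the structure of $\Uv(\fq_n)$ can be extracted from the Hecke--Clifford superalgebras $\HC_r$ through formulas that do not depend on $r$. We apply their idea to irreducible representations. The main new ingredient is a factorisation of the coefficients of the seminormal form of $\HC_r$ into linear Clifford elements, which makes long products of them telescope. Setting $v=1$ gives Gelfand--Tsetlin formulas for the Lie superalgebra $\fq_n$. These extend to every finite dimensional irreducible supermodule, apart from those with an integer or half-integer highest weight having entries of both signs. We also obtain faithful realizations of $\Uv(\fq_n)$ and $U(\fq_n)$ by difference operators.
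\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{subs}{\bf Gelfand--Tsetlin bases.}
In 1950, Gelfand and Tsetlin \cite{GT} gave a basis of each finite dimensional irreducible $\mathfrak{gl}_n$-module, adapted to the chain $\mathfrak{gl}_1\subset\cdots\subset\mathfrak{gl}_n$, together with product formulas for the Chevalley generators. Analogues are known for quantum $\mathfrak{gl}_n$ \cite{Ji}, for the orthogonal and symplectic Lie algebras (see \cite{Mo1}), and for the polynomial representations of $\mathfrak{gl}_{m|n}$ \cite{SV,Mo2}.
\end{subs}

\begin{subs}{\bf The problem for $\fq_n$.}
The queer Lie superalgebra $\fq_n$ is the other super analogue of $\mathfrak{gl}_n$. Sergeev \cite{Se} classified its polynomial representations and found their characters in 1984. Their quantizations were studied in \cite{Ol,GJKK}, and their crystal bases in \cite{GJKKK}. The problem of finding Gelfand--Tsetlin formulas for them has, to our knowledge, remained open in both the classical and the quantum case.

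The difficulty is that restriction from $\fq_k$ to $\fq_{k-1}$ has multiplicities growing exponentially in $k$. A pattern therefore labels a vector space rather than a vector. One has to find coordinates on all these spaces and to compute matrices in place of the scalars of \cite{GT}.
\end{subs}

\begin{subs}{\bf A roadmap.}
Du, Gu, Li and Wan \cite{DGLW} constructed the regular representation of $\Uv(\fq_n)$ from the Hecke--Clifford superalgebras $\HC_r$. They start from commutation relations in $\HC_r$, derive formulas in the queer $v$-Schur superalgebras, and rewrite these in a form independent of $r$. A triangular relation then provides a basis. We solve the problem above along the same lines:
\begin{enumerate}
\item Finding special Clifford elements whose long products telescope.
\item Using them to write down the seminormal $\HC_r$-supermodules.
\item Passing to the Schur superalgebras and finding a basis by a triangular relation.
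\item Computing the generators by formulas whose length is independent of $r$.
\item Letting the entries of the patterns become variables.
\end{enumerate}

We need some notation to state the result. Let $\FF$ be a field containing $\mathbb Q(v)$, and put
$$[m]=\frac{v^m-v^{-m}}{v-v^{-1}},\qquad \{m\}=\frac{v^m+v^{-m}}{v+v^{-1}},\qquad \rho=\frac{v+v^{-1}}2 .$$
Fix a strict partition $\la$ of $r$ with $\ell\le n$ nonzero parts. Let $\Cl(\la)$ be the Clifford superalgebra with anticommuting odd generators $\kappa_1,\dots,\kappa_\ell$, where $\kappa_i^2=[\la_i]\{\la_i\}$. Fix a nonzero finite dimensional $\Cl(\la)$-supermodule $\bu$ and form the graded tensor product
$$\VV=\textstyle\bigwedge\big[\,\zeta_{i,t}\mid 1\le i\le\ell,\ 0<t<\la_i\,\big]\otimes\bu .$$
With $\partial_{i,t}=\partial/\partial\zeta_{i,t}$, we have pairwise anticommuting odd operators on $\VV$:
$$a_{i,t}=\zeta_{i,t}-[t]\{t\}\partial_{i,t},\quad b_{i,t}=\zeta_{i,t}+[t]\{t\}\partial_{i,t}\quad(0<t<\la_i),\qquad a_{i,0}=0,\quad b_{i,\la_i}=\kappa_i .$$

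A {\it segment} is a triple $\si=(i;\al,\be)$ of integers with $0\le\al\le\be\le\la_i$. It stands for the boxes of contents $\al,\dots,\be-1$ in row $i$ of the shifted diagram of $\la$, and has length $|\si|=\be-\al$. A box of content $s$ is thus a segment $(i;s,s+1)$. To a nonempty segment we attach
$$a=a_{i,\al},\quad b=b_{i,\be},\quad w=[\be]a+[\al]b,\quad z=\{\be\}a+\{\al\}b,\quad c_\si=v^\be a+v^\al b .$$
For a second nonempty segment $\si'$, disjoint from $\si$, we use primed letters and define
\begin{align}
W(\si,\si')&=[\al][\be]\{\al'\}\{\be'\}-\{\al\}\{\be\}[\al'][\be']\label{W}\\
&\qquad+\rho^{-1}\big([\be-\al]\,a'b'+[\be'-\al']\,ab\big)+zw'-wz',\notag\\
R(\si,\si')&=\frac{\rho^2\,W(\si,\si')}{[\al-\be'+1][\al+\be']},\label{R}\\
g_s(\si)&=\frac{[\be-s][\be+s+1][\al-s-1][\al+s]}{[\al-s][\al+s+1][\be-s-1][\be+s]}.\label{g}
\end{align}
We set $R=1$ and $g_s=1$ if an argument is empty. No denominator vanishes where these elements are used.

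A {\it pattern} $\La$ of shape $\la$ is a chain $\varnothing=\la^0\subseteq\la^1\subseteq\dots\subseteq\la^n=\la$ of strict partitions with $\la^k_i\ge\la^{k-1}_i\ge\la^k_{i+1}$ for all $i,k$. Put
$$\mu_k=|\la^k|-|\la^{k-1}|,\qquad\si^k_i=\si^k_i(\La)=(i;\la_i^{k-1},\la_i^k).$$
Let $N_\La\subseteq\VV$ be the sum of the images of the following operators:
\begin{itemize}
\item[(N1)] $\zeta_{i,t}$, whenever $t\notin\{\la_i^1,\dots,\la_i^n\}$;
\item[(N2)] $a+b'+(v^\al+v^{-\al})\Big(\dfrac{w'}{[\al-\al']}-\dfrac{w}{[\be-\al]}\Big)$, formed from $\si=\si_i^k$ and $\si'=\si_{i+1}^k$, whenever $\la_i^{k-1}=\la^k_{i+1}>0$.
\end{itemize}
Write $[\xi]_\La$ for the class of $\xi\in\VV$ in $\VV/N_\La$, and let
$$X(\La)=\{(i,\la_i^{k-1})\mid \la_i^k>\la_i^{k-1}>\la_{i+1}^k\}.$$

Finally, suppose that two patterns $\La^-,\La^+$ differ only in the entry $\la_i^k$, which equals $s$ in $\La^-$ and $s+1$ in $\La^+$. Put $p=(i;s,s+1)$, $\tau_j=\si_j^k(\La^-)$ and $\si_j=\si_j^{k+1}(\La^+)$. Define
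\begin{equation}\label{AB}
\begin{aligned}
G&=\textstyle\prod_{j<i}g_s(\si_j)\cdot\prod_{j>i}g_s(\tau_j)^{-1},\\
A(\La^+,\La^-)&=G\cdot R(p,\tau_{i+1})\cdots R(p,\tau_k)\cdot R(\si_{k+1},p)R(\si_k,p)\cdots R(\si_i,p),\\
B(\La^-,\La^+)&=G^{-1}\cdot R(\si_{i-1},p)\cdots R(\si_1,p)\cdot R(p,\tau_1)\cdots R(p,\tau_i).
\end{aligned}
\end{equation}
\end{subs}

\begin{subs}\label{mthm}{\bf Main Theorem.} {\it
Let $L(\la,\bu)=\bigoplus_\La\VV/N_\La$, the sum being over all patterns of shape $\la$.
\begin{enumerate}
\item $L(\la,\bu)$ has a basis consisting of the vectors $\big[\prod_{(i,t)\in Y}\zeta_{i,t}\otimes u\big]_\La$, where $\La$ is a pattern, $Y\subseteq X(\La)$, and $u$ runs over a basis of $\bu$.
\item $L(\la,\bu)$ is a $\Uv(\fq_n)$-supermodule under
\begin{align*}
\sK_k[\xi]_\La&=v^{\mu_k}[\xi]_\La,\\
\sK_{\bar k}[\xi]_\La&=\sum_{i:\ |\si_i^k|>0}v^{\sum_{j>i}|\si^k_j|-\sum_{j<i}|\si_j^k|}\,[c_{\si_i^k}\,\xi]_\La,\\
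\sE_k[\xi]_\La&=\sum_{\La^+}[A(\La^+,\La)\,\xi]_{\La^+},\qquad
\sF_k[\xi]_\La=\sum_{\La^-}[B(\La^-,\La)\,\xi]_{\La^-}.
\end{align*}
Here $\La^\pm$ runs over the patterns obtained from $\La$ by adding $\pm1$ to one entry of $\la^k$.
\item If $\bu$ is irreducible, then $L(\la,\bu)$ is irreducible, with highest weight $\la$ and highest weight space $\bu$. Every irreducible polynomial supermodule arises in this way.
\item The summand $\VV/N_\La$ is the intersection over all $k$ of the $\Uv(\fq_k)$-isotypic components of highest weight $\la^k$.
\end{enumerate}}

Each product in \eqref{AB} has at most $2k$ nonscalar factors, whatever the size of $\la$. It involves only the variables $\zeta_{i,t}$ for which $t$ is an entry of $\La^\pm$. Relations of type (N2) occur only for patterns in which some $\la_i^{k-1}=\la_{i+1}^k>0$, and they are solved by the explicit triangular rule in Lemma \ref{triang}.
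\end{subs}

\begin{subs}{\bf Remarks on earlier work.}
Explicit models were known for $\fq_2$ (see \cite{Maz}) and for the Fock representations of \cite{PV}. Lowering operators for $Q(n)$ were constructed in \cite{KS}, and highest weight vectors in queer Howe duality are studied in \cite{BCWW}. Nazarov and Sergeev \cite{NS} related the centralizer of $\fq_{k-1}$ in $U(\fq_k)$ to the Yangian of $\fq_1$. Poletaeva and Serganova \cite{PS} described representations of that Yangian by tensor products of Clifford modules. We use neither result, but they suggested attaching two odd generators to each box.

The seminormal form of $\HC_r$ is due to Jones and Nazarov \cite{JN}. We rederive it in a factorised form without square roots, using Savage's device of a second family of odd generators \cite{Sa}. For $\mathfrak{gl}_n$, the link between Young's seminormal form and Gelfand--Tsetlin bases is classical; see \cite{Ch}. The proof of Lemma \ref{transfer} adapts the leading term argument for spherical vectors in a principal series, as in \cite{Ca}.
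\end{subs}

\begin{subs}{\bf Further applications.}
The formulas are regular at $v=1$ and rational in the entries of the patterns. In Theorem \ref{classical} we deduce Gelfand--Tsetlin formulas for $\fq_n$, including non-polynomial highest weights. In Theorem \ref{generic} we embed $\Uv(\fq_n)$ and $U(\fq_n)$ into superalgebras of difference operators. Integer and half-integer highest weights with entries of both signs are not covered; see Remark \ref{mixed}.
\end{subs}

\begin{subs}{\bf Organization.}
Section 2 recalls how $\HC_r$-supermodules produce $\Uv(\fq_n)$-supermodules. Sections 3--7 carry out the five steps of the roadmap in order, and the Main Theorem is proved by the end of Section 6.
\end{subs}

\begin{subs}{\bf Some standard notations.}
Put $\epsilon=v-v^{-1}$. The shifted diagram of $\la$ consists of the positions $(i,j)$ with $i\le j<i+\la_i$, and the content of $(i,j)$ is $j-i$. Boxes are partially ordered componentwise. An ordering of a skew diagram is {\it standard} if it extends this partial order. We write $\prec$ for the {\it reading order}, which lists the rows from top to bottom, each from left to right.

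We write $Q_\la=2^{\ell}P_\la$ for Schur's $Q$-function. By \cite[III.8]{Mac},
\begin{equation}\label{branch}
Q_\la(x_1,\dots,x_n)=\sum_\nu2^{N(\la,\nu)}\,Q_\nu(x_1,\dots,x_{n-1})\,x_n^{|\la|-|\nu|}.
\end{equation}
Here $\nu$ runs over the strict partitions with $\la_i\ge\nu_i\ge\la_{i+1}$ for all $i$, and $N(\la,\nu)$ is the number of nonzero parts of $\la$ that are not parts of $\nu$.
\end{subs}

\section{Preliminaries}

We use the presentation of $\Uv(\fq_n)$ in \cite[Def.~3.1]{DGLW}, with scalars extended to $\FF$. The even elements $\sE_k,\sF_k,\sK_k^{\pm1}$ and the odd elements $\sK_{\bar k}$ generate it, because
$$\sE_{\bar k}=(\sK_{\bar k}\sE_k-v\sE_k\sK_{\bar k})\sK_k,\qquad\sF_{\bar k}=-(\sK_{\bar k}\sF_k-v\sF_k\sK_{\bar k})\sK_k^{-1}.$$

The superalgebra $\HC_r$ has even generators $T_1,\dots,T_{r-1}$ satisfying the type $A$ braid relations, and anticommuting odd generators $c_1,\dots,c_r$, subject to
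$$(T_j-v)(T_j+v^{-1})=0,\quad c_j^2=1,\quad T_jc_j=c_{j+1}T_j,\quad T_jc_l=c_lT_j\quad(l\ne j,j+1).$$
In \cite{DGLW} one has $c_j^2=-1$. On supermodules, one passes between the two conventions by multiplying each $c_j$ by the parity operator. This also absorbs the sign in the superhomomorphisms used there.

For a composition $\mu=(\mu_1,\dots,\mu_n)$ of $r$, put $m_k=\mu_1+\dots+\mu_k$. Let $\mathcal H_\mu$ be the semisimple Hecke algebra generated by the $T_j$ with $j\notin\{m_1,\dots,m_n\}$. The {\it coinvariants} of an $\mathcal H_\mu$-module $S$ are $S_\mu=S/\sum_j(T_j-v)S$, where $j$ runs over these indices. For an $\HC_r$-supermodule $S$ we have $S_\mu=x_\mu\HC_r\otimes_{\HC_r}S$, with $x_\mu$ the symmetrizer in $\mathcal H_\mu$. So the queer $v$-Schur superalgebra acts on $\mathcal F(S)=\bigoplus_\mu S_\mu$. Writing out the images of the generators in that superalgebra gives the following.

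\begin{prop}[{\cite[Th.~6.3, Cor.~8.4]{DGLW}}]\label{schur}
The queer $v$-Schur superalgebra is a quotient of $\Uv(\fq_n)$. If $[\eta]_\mu\in S_\mu$ denotes the class of $\eta\in S$, then $\sK_k[\eta]_\mu=v^{\mu_k}[\eta]_\mu$ and
\begin{align*}
\sK_{\bar k}[\eta]_\mu&=\Big[\sum_{j=1}^{\mu_k}v^{\mu_k+1-2j}c_{m_{k-1}+j}\,\eta\Big]_\mu,\\
\sE_k[\eta]_\mu&=v^{-\mu_k}\Big[\sum_{j=0}^{\mu_{k+1}-1}v^j\,T_{m_k+1}\cdots T_{m_k+j}\,\eta\Big]_{\mu^+},\\
\sF_k[\eta]_\mu&=v^{-\mu_{k+1}}\Big[\sum_{j=0}^{\mu_k-1}v^j\,T_{m_k-1}\cdots T_{m_k-j}\,\eta\Big]_{\mu^-},
\end{align*}
where $\mu^\pm=(\dots,\mu_k\pm1,\mu_{k+1}\mp1,\dots)$.
\end{prop}

Supermodules over the Schur superalgebras are called {\it polynomial}. For $n\ge r$, the functor $\mathcal F$ is a Morita superequivalence, since $\bigoplus_\mu x_\mu\HC_r$ is then a projective generator.

\begin{prop}[\cite{Ol,GJKK,GJKKK}]\label{poly}
Polynomial supermodules are completely reducible. An irreducible one has as highest weight a strict partition $\la$ with at most $n$ parts. It is determined by its highest weight space, which is an irreducible $\Cl(\la)$-supermodule with $\kappa_i$ acting as $\sK_{\bar i}$. Its character is a positive multiple of $Q_\la(x_1,\dots,x_n)$.
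\end{prop}

\section{Special elements and long multiplication formulas}

We say that an odd Clifford generator $x$ has {\it mass} $m_x$ if $x^2=[m_x]\{m_x\}$. The generators $a,b$ of a segment have masses $-\al,\be$. To prove an identity whose coefficients are Laurent polynomials in the $v^{m_x}$, we may treat these as indeterminates and work over their fraction field. The identity can then be specialised, in particular to $\al=0$ and $a=0$.

For nonzero masses, put $e_x=x/[m_x]$, $f_x=e_x^2$ and $e_{xy}=e_x-e_y$. Since $[m]\{l\}+[l]\{m\}=[m+l]/\rho$, we have
\begin{equation}\label{square}
e_{xy}^2=f_x+f_y=\frac{[m_x+m_y]}{\rho\,[m_x][m_y]}.
\end{equation}
The elements $e_{xy}$ and $e_{x'y'}$ anticommute when $x,y,x',y'$ are distinct.

\begin{lem}\label{factor}
We have
$$W(\si,\si')=\begin{cases}
[\al][\be][\al'][\be']\,e_{ba'}e_{bb'}e_{aa'}e_{ab'},&\text{if }\al,\al'>0;\\
-\rho^{-1}[\be][\al'][\be']\,e_{ba'}e_{bb'},&\text{if }\al=0<\al';\\
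\rho^{-1}[\al][\be][\be']\,e_{bb'}e_{ab'},&\text{if }\al'=0<\al.
\end{cases}$$
\end{lem}

\begin{proof}
For $x=a,b$ we have $e_{xa'}e_{xb'}=f_x+e_xe_{a'b'}+e_{a'}e_{b'}$. Multiplying the two expressions gives
\begin{align*}
e_{ba'}e_{bb'}e_{aa'}e_{ab'}={}&f_af_b-f_{a'}f_{b'}+(f_a+f_b)e_{a'}e_{b'}+(f_{a'}+f_{b'})e_ae_b\\
&+(f_be_a+f_ae_b)e_{a'b'}-e_{ab}(f_{b'}e_{a'}+f_{a'}e_{b'}).
\end{align*}
After multiplication by $[-\al][\be][-\al'][\be']$, this becomes \eqref{W}. The other two cases are read off from \eqref{W}, using $\{0\}=\rho^{-1}$.
\end{proof}

For boxes $p,q$ we write $R_{pq}=R(p,q)$. Besides $c_p=v^\be a+v^\al b$ we shall use $d_p=v^{-\be}a+v^{-\al}b$. If $p$ has content $s$, then
\begin{equation}\label{cd}
c_p^2=d_p^2=1,\qquad c_pd_p+d_pc_p=2\{2s+1\},
\end{equation}
and $c_p,d_p$ have the same span as $a,b$.

\begin{lem}\label{box}
Let $p,q$ be boxes of contents $s\neq t$, and put $\theta=v-R_{pq}$. Then
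\begin{gather*}
R_{pq}+R_{qp}=v+v^{-1},\qquad\theta c_p=c_q\theta,\qquad\theta d_q=d_p\theta,\\
R_{pq}R_{qp}=g_{pq}:=\frac{[s-t-1][s-t+1][s+t][s+t+2]}{[s-t]^2[s+t+1]^2}.
\end{gather*}
\end{lem}

\begin{proof}
The scalar term of $W(p,q)$ is $[s-t][s+t+1]/\rho$. Hence $R_{pq}=\rho+M$, where $M$ is a combination of products of two distinct generators. The nonscalar part of \eqref{W} is symmetric in $\si,\si'$, so $R_{qp}=\rho-M$. By Lemma \ref{factor}, $-W(\si',\si)$ is the product for $W(\si,\si')$ in reverse order. The formula for $R_{pq}R_{qp}$ therefore follows from \eqref{square}.

For a list of generators, put
$$C(x_1,\dots,x_l)=\sum_jv^{\sum_{h>j}m_{x_h}-\sum_{h<j}m_{x_h}}\,x_j.$$
Both $C(x,y)$ and $C(y,x)$ have square $[m_x+m_y]\{m_x+m_y\}$, and their difference is $\epsilon[m_x][m_y]e_{xy}$. Thus $e_{xy}C(y,x)=-C(x,y)e_{xy}$. The same holds for longer lists in which $x,y$ are adjacent. Applying this four times gives
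$$W(\si,\si')\,C(a',b',a,b)=C(a,b,a',b')\,W(\si,\si').$$
For boxes this reads $R_{pq}(v^{-1}c_p+vc_q)=(vc_p+v^{-1}c_q)R_{pq}$. With $c_\pm=c_p\pm c_q$, it becomes
$$\rho(Mc_+-c_+M)=\epsilon\rho\,c_-+\tfrac\epsilon2(Mc_-+c_-M).$$
The commutator is linear in the generators, and the anticommutator is a combination of products of three distinct generators. So $Mc_+-c_+M=\epsilon c_-$ and $Mc_-+c_-M=0$. Consequently
$$R_{pq}c_p-c_qR_{pq}=(\rho+\epsilon/2)c_-=vc_-,$$
which says that $\theta c_p=c_q\theta$. Replacing $v$ by $v^{-1}$ in the definition of $C$ gives the same relations with $(d_q,d_p)$ in place of $(c_p,c_q)$.
\end{proof}

The next formulas are the reason why $r$ disappears from the answer.

\begin{lem}\label{fuse}
Let $\si=(i;\al,\be)$ be cut into nonempty segments $\si_1=(i;\al,t)$ and $\si_2=(i;t,\be)$. Modulo operators with image in $\zeta_{i,t}\VV$, we have
\begin{align}
W(\si',\si_1)\,W(\si',\si_2)&\equiv\rho^{-2}[\be'-t][\al'+t]\,W(\si',\si),\label{fuse1}\\
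W(\si_2,\si')\,W(\si_1,\si')&\equiv\rho^{-2}[t-\al'][t+\be']\,W(\si,\si').\label{fuse2}
\end{align}
\end{lem}

\begin{proof}
Put $x=b_{i,t}$, $y=a_{i,t}$ and $\zeta=\zeta_{i,t}$. Then $e_{xy}=2\zeta/[t]$. The kernel of $\zeta$ equals its image, so it suffices to prove equality after left multiplication by $\zeta$. For a third generator $h$ we have $\zeta e_{hx}=\zeta e_{hy}$, whence
$$\zeta e_{hx}e_{hy}=(f_h+f_y)\zeta,\qquad\zeta e_{yh}e_{xh}=(f_h+f_x)\zeta.$$

Let $W^\circ$ denote the product of four factors in Lemma \ref{factor}, without its scalar. With $U_h=e_{b'h}e_{a'h}$ we have
$$W^\circ(\si',\si_1)=-U_aU_x,\qquad W^\circ(\si',\si_2)=-U_yU_b,\qquad W^\circ(\si',\si)=-U_aU_b.$$
Now $\zeta$ commutes with $U_a$, and
$$\zeta U_xU_y=-\zeta e_{b'x}e_{b'y}e_{a'x}e_{a'y}=-(f_{b'}+f_y)(f_{a'}+f_y)\zeta.$$
So \eqref{fuse1} holds for $W^\circ$ with the constant $(f_{b'}+f_y)(f_{a'}+f_y)$. Restoring the scalars multiplies this constant by $[\al'][\be'][t]^2$, and \eqref{square} gives the stated value.

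Similarly, with $U'_h=e_{ha'}e_{hb'}$ we have $W^\circ(\si_2,\si')W^\circ(\si_1,\si')=U'_bU'_yU'_xU'_a$ and $W^\circ(\si,\si')=U'_bU'_a$. Since $\zeta U'_yU'_x=-(f_{a'}+f_x)(f_{b'}+f_x)\zeta$, we obtain \eqref{fuse2}.
\end{proof}

For $\si=(i;\al,\be)$, put $J_\si=\sum_{\al<t<\be}\zeta_{i,t}\VV$.

\begin{cor}\label{long}
Let $q_1,\dots,q_l$ be the boxes of $\si$ from left to right, and let $p$ be a box whose content $s$ does not occur in $\si$. Then $g_{pq_1}\cdots g_{pq_l}=g_s(\si)$. Modulo operators with image in $J_\si$,
$$R_{pq_1}\cdots R_{pq_l}\equiv R(p,\si),\qquad R_{q_lp}\cdots R_{q_1p}\equiv R(\si,p).$$
\end{cor}

\begin{proof}
The product of scalars telescopes. For $\si'=p$, the constants in \eqref{fuse1} and \eqref{fuse2} cancel the normalising factors in \eqref{R} of $R(p,\si_1)$ and $R(\si_2,p)$, respectively. Now repeatedly combine the two leftmost factors of each product.
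\end{proof}

We also need the two cases in which $W$ is singular.

\begin{lem}\label{singular}
{\rm(1)} If $p=(i;t-1,t)$ and $q=(i;t,t+1)$, then $R_{pq}\VV=\zeta_{i,t}\VV$.

{\rm(2)} If $\si,\si'$ are nonempty and $\al=\be'$, then $W(\si,\si')\VV$ is the image of the operator in {\rm(N2)}.
\end{lem}

\begin{proof}
(1) In Lemma \ref{factor}, the first factor $e_{ba'}$ is $2\zeta_{i,t}/[t]$. The others are invertible by \eqref{square}.

(2) Three vectors $x,y,h$ lying in a plane satisfy $xyh=hyx$ in a Clifford algebra. Suppose that $\al'>0$. Applying this identity three times gives
$$e_{ab}e_{a'b'}\cdot e_{ba'}e_{bb'}e_{aa'}e_{ab'}=-e_{ab'}\cdot e_{bb'}e_{ab}e_{ba'}e_{aa'}e_{a'b'}.$$
Every factor is invertible except $e_{ab'}=-(a+b')/[\al]$. The vectors $e_{ab},e_{a'b'}$ are proportional to $w,w'$. Hence $W(\si,\si')\VV$ is the image of $(ww')^{-1}(a+b')ww'$.

Conjugation by $ww'$ is the product of the orthogonal reflections in $w$ and $w'$. Since $w^2=-[\al][\be][\be-\al]/\rho$, and likewise for $w'$, it sends
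$$a\longmapsto a-\frac{v^\al+v^{-\al}}{[\be-\al]}\,w,\qquad b'\longmapsto b'+\frac{v^\al+v^{-\al}}{[\al-\al']}\,w'.$$
This gives (N2). If $\al'=0$, then $w'=0$. We use $e_{ab}e_{bb'}e_{ab'}=e_{ab'}e_{bb'}e_{ab}$ and the reflection in $w$ alone.
\end{proof}

\section{Seminormal supermodules for $\HC_r$}

For boxes of different contents, put $\gamma(p,q)=g_{pq}$ if $p\prec q$, and $\gamma(p,q)=1$ if $q\prec p$. Thus $\gamma(p,q)=0$ exactly when $p\prec q$ and the contents differ by $1$. Note that two boxes whose contents differ by at most $1$ are comparable.

\begin{prop}\label{seminormal}
Let $\Omega$ be either the set of standard orderings of a skew diagram with $m$ boxes inside $\la$, or the set of all orderings of $m$ boxes of distinct contents. Then $\VV\otimes\FF\Omega$ is an $\HC_m$-supermodule under
\begin{align*}
c_j(\xi\otimes\bp)&=c_{p_j}\xi\otimes\bp,\\
T_j(\xi\otimes\bp)&=(v-R_{p_jp_{j+1}})\xi\otimes\bp+\gamma(p_j,p_{j+1})\,\xi\otimes s_j\bp,
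\end{align*}
where $\bp=(p_1,\dots,p_m)$ and $s_j$ exchanges $p_j$ with $p_{j+1}$.
\end{prop}

\begin{proof}
Consecutive boxes of a standard ordering have different contents. Their exchange is nonstandard exactly when the contents differ by $1$, and then $\gamma=0$. So the operators are well defined. Define also $d_j(\xi\otimes\bp)=d_{p_j}\xi\otimes\bp$. Lemma \ref{box} gives
$$(T_j-v)(T_j+v^{-1})=0,\qquad T_jc_j=c_{j+1}T_j,\qquad T_jd_{j+1}=d_jT_j.$$
The relations between generators with distant indices are clear. After shifting indices, it remains to prove that $D=T_1T_2T_1-T_2T_1T_2$ vanishes.

The quadratic relations give
$$D=T_1T_2T_1^{-1}-T_2^{-1}T_1T_2=T_1^{-1}T_2^{-1}T_1^{-1}-T_2^{-1}T_1^{-1}T_2^{-1}.$$
The three expressions for $D$ show that $Dc_j=c_{4-j}D$ for $j=1,2,3$, respectively. Reversing the indices shows that $Dd_j=d_{4-j}D$. By \eqref{cd}, $D$ maps $\VV\otimes\bp$ into the summands in which the contents of $p_1,p_2,p_3$ occur in reverse order. If these contents are distinct, then both terms of $D$ contribute $\gamma(p_1,p_2)\gamma(p_1,p_3)\gamma(p_2,p_3)$ there, and they cancel.

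Otherwise $\bp$ is standard and the contents are $(0,1,0)$. Both coefficients $\gamma$ vanish, so $D$ acts as an even element of the nondegenerate Clifford algebra on the span of $c_{p_1},c_{p_2},d_{p_2},c_{p_3}$. It anticommutes with $c_{p_1}-c_{p_3}$ and commutes with the orthogonal complement of this vector. Extend $c_{p_1}-c_{p_3}$ to an orthogonal basis. An even monomial anticommutes precisely with the basis vectors that it contains, so no even monomial can occur in $D$. Hence $D=0$.
\end{proof}

Let $S^\la$ be the supermodule attached to the standard orderings of $\la$. Consider any chain $\La=(\varnothing=\la^0\subseteq\dots\subseteq\la^n=\la)$ of strict partitions, and call $\la^k/\la^{k-1}$ its $k$-th {\it level}. Let $\mu$ be the sequence of sizes of the levels. The standard orderings which list the levels one after another give an $\mathcal H_\mu$-submodule $S_\La$ of $S^\la$. Writing $L_\La$ for its coinvariants, we have
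$$\mathcal F(S^\la)=\bigoplus_\La L_\La .$$

\begin{prop}\label{dimension}
The character of $\mathcal F(S^\la)$ is $\dim\bu\cdot P_\la$. If $\La$ is a pattern, then $\dim L_\La=2^{|X(\La)|}\dim\bu$. Otherwise $L_\La=0$.
\end{prop}

\begin{proof}
We may assume that $\FF$ is algebraically closed. The nonzero generators $a,b$ of the boxes of a skew diagram $\vartheta$ generate a nondegenerate Clifford superalgebra $\Cl_\vartheta$. It is semisimple, with one simple supermodule up to parity. The operators $T_j$ for the standard orderings of $\vartheta$ make sense with $\VV$ replaced by any finite dimensional $\Cl_\vartheta$-supermodule $V$. The coinvariants therefore have dimension $\omega(\vartheta)2^{-|\vartheta|}\dim V$, where $\omega(\vartheta)$ is independent of $V$. The generators of the other boxes still act on these coinvariants. Treating the levels in turn, we get
\begin{equation}\label{dimL}
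\dim L_\La=2^{-\ell}\dim\bu\cdot\prod_k\omega(\la^k/\la^{k-1}).
\end{equation}
Write the character of $\mathcal F(S^\la)$ as $2^{-\ell}\dim\bu\cdot F_\la$. Then
\begin{equation}\label{Fbranch}
F_\la(x_1,\dots,x_n)=\sum_{\nu\subseteq\la}\omega(\la/\nu)\,F_\nu(x_1,\dots,x_{n-1})\,x_n^{|\la|-|\nu|},
\end{equation}
and $\omega=2$ for a single box. To determine $\omega$, we may take $n>r$.

On $S^\la$ we have $d_1=c_1$ and $d_{j+1}=T_j^{-1}d_jT_j$. So the image of $\HC_r$ contains every $d_j$. A standard ordering is determined by its contents, so by \eqref{cd} the image contains the projections onto the summands $\VV\otimes\bp$. Any two standard orderings are joined by standard exchanges, for which $\gamma\ne0$. Hence the image is a full matrix algebra over the Clifford superalgebra of all boxes of $\la$. It follows that $S^\la$ is isotypic up to parity, and that different $\la$ give different types.

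By Proposition \ref{poly}, $F_\la=k_\la Q_{\pi(\la)}$ for numbers $k_\la>0$ and a size preserving bijection $\pi$ of strict partitions. Compare the coefficients of $x_n$ in \eqref{branch} and \eqref{Fbranch}. By induction on $|\la|$, every $k_\la$ is $1$, and $\pi$ is an automorphism of the poset of strict partitions.

The automorphism $\pi$ is determined by its action on the join-irreducible elements. These form the poset of all positions $(i,j)$ with $1\le i\le j$. Each position is determined by the set of positions it covers, except for $(1,3)$ and $(2,2)$. These two are covered by different numbers of positions. Thus $\pi$ is the identity and $F_\la=Q_\la$.

Comparing \eqref{branch} with \eqref{Fbranch} now shows that $\omega(\la/\nu)=2^{N(\la,\nu)}$ for interlacing $\nu$, and that $\omega(\la/\nu)=0$ otherwise. For a pattern we have
$$\sum_kN(\la^k,\la^{k-1})-\ell=\sum_kN(\la^{k-1},\la^k)=|X(\La)|.$$
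The assertion follows from \eqref{dimL}.
\end{proof}

\section{A triangular relation and the Gelfand--Tsetlin basis}

Let $\La$ be a pattern. The boxes of each level have distinct contents. By Proposition \ref{seminormal}, $S_\La$ is a submodule of the $\mathcal H_\mu$-module $\widetilde S_\La$ in which each level may be ordered arbitrarily. By semisimplicity, $L_\La$ embeds in the coinvariants of $\widetilde S_\La$. The same holds for every parabolic subalgebra of $\mathcal H_\mu$. We may therefore compute in $\widetilde S_\La$. For boxes $p,q$ in the same level, its coinvariants satisfy
\begin{equation}\label{move}
\gamma(p,q)\;\xi\otimes(\dots,q,p,\dots)\equiv R_{pq}\,\xi\otimes(\dots,p,q,\dots).
\end{equation}

Let $\bp_\La$ list each level in reading order, and define
\begin{equation}\label{phi}
\varphi_\La:\VV\longrightarrow L_\La,\qquad\xi\longmapsto v^{-\sum_k\binom{\mu_k}2}\,[\xi\otimes\bp_\La]_\mu .
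\end{equation}

\begin{lem}\label{kernel}
The map $\varphi_\La$ is surjective, and its kernel contains $N_\La$.
\end{lem}

\begin{proof}
For a standard exchange, both $\gamma(p,q)$ and $R_{pq}$ are invertible. So surjectivity follows from \eqref{move}.

If $p,q$ are horizontal neighbours in one level, then $\gamma(p,q)=0$. By \eqref{move} and Lemma \ref{singular}(1), the kernel contains the images of the operators (N1). Their sum is $\sum_{i,k}J_{\si_i^k}$.

Now take $\si,\si'$ as in (N2), with boxes $p_1,\dots,p_m$ and $q_1,\dots,q_l$. Start from the ordering in which $\si'$ immediately precedes $\si$, and move $p_1,\dots,p_m$ in turn to the left of $\si'$. Since $\gamma(p_1,q_l)=0$, relation \eqref{move} shows that the kernel contains the image of
$$(R_{p_mq_1}\cdots R_{p_mq_l})\cdots(R_{p_1q_1}\cdots R_{p_1q_l}).$$
We work modulo $J_\si+J_{\si'}$. Applying Corollary \ref{long} from left to right turns this product into $R(p_m,\si')\cdots R(p_1,\si')$. By \eqref{fuse2}, the latter is congruent to a multiple of $W(\si,\si')$. The multiple is nonzero, because each cut point $t$ satisfies $t>\al>\al'$. Lemma \ref{singular}(2) finishes the proof.
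\end{proof}

\begin{lem}\label{triang}
The vectors $\prod_{(i,t)\in Y}\zeta_{i,t}\otimes u$, with $Y\subseteq X(\La)$ and $u\in\bu$, span $\VV/N_\La$.
\end{lem}

\begin{proof}
After imposing (N1), we are left with the variables $\zeta_{i,\al}$ for which $0<\al=\la_i^{k-1}<\la_i^k$ for some $k$. For each of them, either $(i,\al)\in X(\La)$, or $\al=\la^k_{i+1}$ and there is a corresponding operator (N2). The coefficient of $a$ in that operator is
$$1-\frac{(v^\al+v^{-\al})[\be]}{[\be-\al]}=-\frac{[\al+\be]}{[\be-\al]}\ne0.$$
Solving for $\zeta_{i,\al}$ gives, modulo $N_\La$,
$$\zeta_{i,\al}\,\xi\equiv\Big([\al]\{\al\}\partial_{i,\al}-\frac{[2\al]}{[\al+\be]}\,b+\frac{[\be-\al]}{[\al+\be]}\cdot\frac{[2\al]\,a'+[\al+\al']\,b'}{[\al-\al']}\Big)\xi .$$
Each term on the right either has smaller degree in the $\zeta$'s than the left side, or replaces $\zeta_{i,\al}$ by a variable with lexicographically larger index. Repeated use of this rule therefore terminates, and removes all variables outside $X(\La)$.
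\end{proof}

\begin{thm}\label{basis}
The map $\varphi_\La$ induces an isomorphism $\VV/N_\La\to L_\La$, and the vectors in part {\rm(1)} of the Main Theorem form a basis.
\end{thm}

\begin{proof}
By Lemmas \ref{kernel} and \ref{triang}, a space spanned by $2^{|X(\La)|}\dim\bu$ vectors maps onto $L_\La$. This number is $\dim L_\La$, by Proposition \ref{dimension}.
\end{proof}

\section{Completing the proof of the Main Theorem}

We first evaluate the sums in Proposition \ref{schur}. Consider a single level with $m$ boxes, and number its positions $1,\dots,m$. The operator $\Sigma=\sum_{j=0}^{m-1}v^jT_1\cdots T_j$ induces a map from the coinvariants for $T_1,\dots,T_{m-1}$ to those for $T_2,\dots,T_{m-1}$. The target is a direct sum indexed by the first box $p$; let $\Sigma_p$ be the corresponding component. Likewise, $\Sigma'=\sum_{j=0}^{m-1}v^jT_{m-1}\cdots T_{m-j}$ has components $\Sigma'_p$ indexed by the last box.

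\begin{lem}\label{transfer}
Let $p,q_1,\dots,q_{m-1}$ be the boxes of a level of a pattern. If $p$ is minimal in the level, then
$$\Sigma_p\big(\xi\otimes(p,q_1,\dots,q_{m-1})\big)\equiv v^{m-1}R_{q_{m-1}p}\cdots R_{q_1p}\,\xi\otimes(p,q_1,\dots,q_{m-1}).$$
If $p$ is maximal in the level, then
$$\Sigma'_p\big(\xi\otimes(q_1,\dots,q_{m-1},p)\big)\equiv v^{m-1}R_{pq_1}\cdots R_{pq_{m-1}}\,\xi\otimes(q_1,\dots,q_{m-1},p).$$
\end{lem}

\begin{proof}
Put $\bp=(p,q_1,\dots,q_{m-1})$ and $\bp'=(q_1,\dots,q_{m-1},p)$. If $p$ is minimal, then $\Gamma=\prod_j\gamma(q_j,p)$ is nonzero. By \eqref{move},
$$\Gamma\,\xi\otimes\bp\equiv R_{q_{m-1}p}\cdots R_{q_1p}\,\xi\otimes\bp'.$$
Only the longest term of $\Sigma$ can carry $p$ from the last position to the first, and each of its factors must then act by its off-diagonal part. Thus $\Sigma_p(\xi'\otimes\bp')=v^{m-1}\Gamma\,\xi'\otimes\bp$ for every $\xi'\in\VV$. Apply $\Sigma_p$ to the congruence and divide by $\Gamma$.

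If $p$ is maximal, then $\Gamma'=\prod_j\gamma(p,q_j)$ is nonzero. We argue in the same way, applying $\Sigma'_p$ to $\Gamma'\xi\otimes\bp'\equiv R_{pq_1}\cdots R_{pq_{m-1}}\xi\otimes\bp$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorem \ref{basis} gives (1) and identifies $L(\la,\bu)$ with $\mathcal F(S^\la)$. We compute the generators under this identification.

\smallskip
{\bf The Cartan generators.} The formula for $\sK_k$ is clear. In the formula of Proposition \ref{schur} for $\sK_{\bar k}$, consider the boxes of a nonempty segment $\si=\si_i^k=(i;\al,\be)$. Apart from the power of $v$ displayed in (2), they contribute
$$\sum_{s=\al}^{\be-1}v^{\al+\be-1-2s}\big(v^{s+1}a_{i,s}+v^sb_{i,s+1}\big)=c_\si+2\sum_{\al<t<\be}v^{\al+\be-t}\zeta_{i,t}.$$
The last sum has image in $N_\La$.

\smallskip
{\bf The generator $\sE_k$.} It applies $\Sigma$ to level $k+1$ and then regards the first box $p$ as the last box of level $k$. By Proposition \ref{dimension}, this component vanishes unless the new chain is a pattern $\La^+$. We use the notation of \eqref{AB}, with $\La^-=\La$.

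Let $q_1,\dots,q_{m-1}$ be the other boxes of level $k+1$ in reading order, with $q_1,\dots,q_h$ lying above row $i$. By \eqref{move}, bringing $p$ to the front multiplies $\xi$ by $R_{pq_1}\cdots R_{pq_h}$. After applying Lemma \ref{transfer}, the total multiplier is
$$v^{\mu_{k+1}-1-\mu_k}\,g_{pq_1}\cdots g_{pq_h}\cdot R_{q_{m-1}p}\cdots R_{q_{h+1}p}.$$
The power of $v$ is absorbed by the normalisation \eqref{phi}.

To restore the reading order in level $k$, we move $p$ to the left of the boxes $q'_1,\dots,q'_l$ of $\tau_{i+1},\dots,\tau_k$. These have contents at most $s-2$, so $g_{pq'_j}\ne0$. By \eqref{move}, this step multiplies by
$$(R_{q'_lp}\cdots R_{q'_1p})^{-1}=(g_{pq'_1}\cdots g_{pq'_l})^{-1}R_{pq'_1}\cdots R_{pq'_l}.$$

Now apply Corollary \ref{long} to each segment. This is legitimate because all $J_{\si_j}$ and $J_{\tau_j}$ lie in $N_{\La^+}$, and the variables defining each of them commute with the factors from the other segments. The result is $A(\La^+,\La)$.

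\smallskip
{\bf The generator $\sF_k$.} Here $\La^+=\La$. Bringing $p$ to the end of level $k$ multiplies $\xi$ by $R_{q'_lp}\cdots R_{q'_1p}$. By Lemma \ref{transfer} and Corollary \ref{long}, the multiplier after applying $\Sigma'_p$ is
$$v^{\mu_k-1-\mu_{k+1}}\prod_{j>i}g_s(\tau_j)\cdot R(p,\tau_1)\cdots R(p,\tau_i).$$
Again \eqref{phi} absorbs the power of $v$. Moving $p$ to the right of $q_1,\dots,q_h$ in level $k+1$ multiplies by $(R_{pq_1}\cdots R_{pq_h})^{-1}$. These boxes have contents at least $s+2$, so the inverse exists. It reduces to
$$\prod_{j<i}g_s(\si_j)^{-1}\cdot R(\si_{i-1},p)\cdots R(\si_1,p).$$
Altogether we get $B(\La^-,\La)$. This proves (2).

\smallskip
{\bf Parts (3) and (4).} By Propositions \ref{poly} and \ref{dimension}, $L(\la,\bu)$ is a direct sum of irreducible supermodules of highest weight $\la$. The only pattern of weight $\la$ has $\la^k=(\la_1,\dots,\la_k)$. For it, $\VV/N_\La=\bu$ and $\sK_{\bar i}$ acts as $\kappa_i$. So (3) follows from Proposition \ref{poly}.

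The sum of the spaces $\VV/N_\La$ with fixed $\la^k,\dots,\la^n$ is a polynomial $\Uv(\fq_k)$-supermodule. By \eqref{dimL}, its character is a multiple of $Q_{\la^k}(x_1,\dots,x_k)$. This proves (4).
\end{proof}

\section{The classical limit and a realization by difference operators}

At $v=1$ we have $[m]=m$ and $\{m\}=\rho=1$. Let $k_i,k_{\bar i},e_i,f_i$ be the standard generators of $\fq_n$ over $\CC$. By the {\it classical formulas} we mean those of the Main Theorem at $v=1$. In them $k_i$ acts as $\mu_i$, and $k_{\bar i},e_i,f_i$ replace $\sK_{\bar i},\sE_i,\sF_i$.

\begin{thm}\label{classical}
{\rm(1)} For irreducible $\bu$, the classical formulas define the irreducible $\fq_n$-supermodule with highest weight $\la$ and highest weight space $\bu$.

{\rm(2)} Let $\la$ have $n$ nonzero parts. Let $y\in\CC$ satisfy $t+t'+2y\ne0$ for all integers $t,t'$ with $\la_n\le t,t'\le\la_1$. Add $y$ to every entry $\la_i^k$ with $i\le k$ in every pattern. Then the classical formulas define the irreducible supermodules of highest weight $\la+(y,\dots,y)$.

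In both cases the vectors in part {\rm(1)} of the Main Theorem form a basis.
\end{thm}

\begin{proof}
The construction is additive in $\bu$. To verify the relations, we may therefore take $\bu$ to be the regular supermodule.

(1) Let $\mathcal A$ be the local ring of $\CC[v]$ at $v=1$. All denominators in \eqref{AB} and in Lemma \ref{triang} are units of $\mathcal A$. So our basis spans a lattice which is stable under the $\mathcal A$-form $U_{\mathcal A}$ of $\Uv(\fq_n)$. By \cite[\S5]{GJKK}, $U_{\mathcal A}/(v-1)\cong U(\fq_n)$. We obtain a $\fq_n$-supermodule with highest weight space $\bu$ and character $\dim\bu\cdot P_\la$. For irreducible $\bu$, this is the character of the irreducible supermodule \cite{Se}.

(2) The index set of the basis does not depend on $y$, and the matrix entries are rational functions of $y$. Up to a nonzero constant, each nonconstant factor of a denominator is a shifted entry or a sum of two shifted entries. So none vanishes. The defining relations hold for all $y\in\NN$ by (1), and hence for all permitted $y$.

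The character is $\dim\bu\cdot(x_1\cdots x_n)^yP_\la$. The weight $\la+(y,\dots,y)$ is typical, so this is the irreducible character by Penkov's formula \cite{Pe}.
\end{proof}

\begin{exa}
Take $v=1$, $n=2$ and $\la=(m,l)$ with $l>0$. Suppose that $l<s<m-1$, and put $t=s+1$. Write $\zeta_s=\zeta_{1,s}$, and label a pattern by its entry $\la^1_1$. For $u\in\bu$, the formulas give
\begin{align*}
t\,e_1[u]_s&=\big[\big(t(m-s)-l(m-t)-\kappa_2\kappa_1\big)u+\zeta_t(\kappa_1+\kappa_2)u\big]_t,\\
t\,e_1[\zeta_su]_s&=\big[(m\kappa_2-l\kappa_1)u+\zeta_t\big(s(m-t)-l(m-s)-\kappa_2\kappa_1\big)u\big]_t,\\
f_1[u]_t&=t\,[u]_s,\qquad f_1[\zeta_tu]_t=t\,[\zeta_su]_s .
\end{align*}
The eigenvalues of $f_1e_1$ are $(m-s)(s+1-l)$ and $(m-s-1)(s-l)$. They correspond to the two $\mathfrak{gl}_2$-types $(m,l)$ and $(m-1,l+1)$.
\end{exa}

\begin{rem}\label{mixed}
A highest weight gives a finite dimensional irreducible $\fq_n$-supermodule exactly when consecutive entries differ by nonnegative integers and only the entry $0$ is repeated \cite{Pe}. Theorem \ref{classical}, together with the duals of the polynomial supermodules, therefore covers all such weights except those in $(\frac12\ZZ)^n$ with both a positive and a negative entry. For the latter, a basis adapted to the chain need not exist. For instance, when $n\ge3$, the simple subquotient of the adjoint supermodule restricts to the adjoint supermodule of $\fq_{n-1}$, which is not completely reducible.
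\end{rem}

Finally, we let all entries vary. Take $\FF=\CC(v)$ and $\mathbb K=\FF(z_{k,i}\mid1\le i\le k\le n)$, where $z_{k,i}$ stands for $v^{\la_i^k}$. Let $\Cl_{\mathbb K}$ be obtained from $\Cl(\la)$, with $\ell=n$, by substituting $z_{n,i}$ for $v^{\la_i}$. Put
$$\mathbb W=\textstyle\bigwedge[\,\zeta_i^k\mid1\le i\le k<n\,]\otimes\Cl_{\mathbb K},\qquad\mathcal D=\mathrm{End}_{\mathbb K}(\mathbb W)\rtimes\ZZ^{n(n-1)/2}.$$
For $k<n$, the generator $\delta_{k,i}$ of the lattice satisfies $z_{k,i}\delta_{k,i}=v\,\delta_{k,i}z_{k,i}$. It commutes with the other variables and with the matrix units of the monomial basis of $\mathbb W$.

Call a pattern {\it $M$-deep} if $\la_i^k-\la_i^{k-1}>M$ for $i\le k$, and $\la_i^{k-1}-\la_{i+1}^k>M$ for $i<k$. For $M\ge1$ there are then no relations (N2). Taking $\bu=\Cl(\la)$ and $\zeta_i^k=\zeta_{i,\la_i^k}$ identifies our basis of $\VV/N_\La$ with the monomial basis of $\mathbb W$.

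On such patterns, $\sK_{\bar k}$ and the components of $\sE_k,\sF_k$ that change $\la_i^k$ are the values at $z_{k,i}=v^{\la_i^k}$ of fixed matrices $\mathbf C_k,\mathbf A_{k,i},\mathbf B_{k,i}$ over $\mathbb K$. Explicitly, $\mathbf A_{k,i}$ and $\mathbf B_{k,i}$ apply \eqref{AB}, set the variable of the old entry to zero, and rename the variable of the new entry as $\zeta_i^k$.

\begin{thm}\label{generic}
There is an injective superalgebra homomorphism $\Uv(\fq_n)\to\mathcal D$ with
$$\sK_k\mapsto\frac{z_{k,1}\cdots z_{k,k}}{z_{k-1,1}\cdots z_{k-1,k-1}},\qquad\sK_{\bar k}\mapsto\mathbf C_k,\qquad\sE_k\mapsto\sum_{i=1}^k\delta_{k,i}\mathbf A_{k,i},\qquad\sF_k\mapsto\sum_{i=1}^k\delta_{k,i}^{-1}\mathbf B_{k,i}.$$
The classical formulas likewise give an embedding of $U(\fq_n)$, with additive shifts.
\end{thm}

\begin{proof}
Fix a noncommutative polynomial in the generators. For large $M$, it acts on each $M$-deep summand by the specialisation of its image in $\mathcal D$. The $M$-deep patterns give a Zariski dense set of values of the variables. Hence the image is zero if and only if the polynomial kills all sufficiently deep summands. In particular, both homomorphisms exist.

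Suppose that the classical kernel $J$ is nonzero. The bracket on the odd part of $\fq_n$, evaluated at the trace functional, is nondegenerate. So the noetherian ring $U(\fq_n)$ is prime by Bell's criterion \cite{Be}, and $J$ contains a regular element. Since $U(\fq_n)$ is free of finite rank over the Ore domain $U(\mathfrak{gl}_n)$, the quotient $U(\fq_n)/J$ is a torsion $U(\mathfrak{gl}_n)$-module. Thus $J\cap U(\mathfrak{gl}_n)$ is a nonzero ideal. It contains a nonzero central element of $U(\mathfrak{gl}_n)$; see \cite[4.2.2]{Di}.

Let $\chi$ be the nonzero polynomial giving the eigenvalue of this element in terms of the highest weight. For generic $\la$, the character $P_\la$ shows that each $\mathfrak{gl}_n$-constituent of $L(\la,\bu)$ has highest weight $\la-\nu$, where $\nu$ is a sum of distinct positive roots. Our element kills the sufficiently deep summands. Hence $\prod_\nu\chi(\la-\nu)=0$ for a Zariski dense set of $\la$, a contradiction.

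Now suppose that the quantum kernel is nonzero. By \cite[Th.~9.3]{DGLW}, $\Uv(\fq_n)$ acts faithfully on the sum of all polynomial supermodules. As $U_{\mathcal A}$ preserves our lattices, we have $\bigcap_j(v-1)^jU_{\mathcal A}=0$. So a nonzero element of the kernel can be rescaled to lie in $U_{\mathcal A}$ but not in $(v-1)U_{\mathcal A}$. Its classical limit is nonzero and kills all sufficiently deep summands. This contradicts $J=0$.
\end{proof}

\end{document}
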